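# A short proof of Beke's theorem on sheafifiable model categories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Beke proved that a model structure defined in geometric logic passes from sets to Grothendieck toposes. His proof uses the theory of accessible categories, Smith's recognition theorem, and projective model structures on diagrams. We give a proof that uses none of these. The generating cofibrations are all cofibrations of bounded size, and the generating acyclic cofibrations are the weak equivalences among them. One Löwenheim–Skolem argument shows that this choice works, for both parts of the theorem at once. A short supplement removes the cofibrant generation hypothesis from the first part.

## 1. The theorem and what is new

Languages are many-sorted, with finitary function symbols and equality. A *geometric formula* has finitely many free variables and is built from equations by finite conjunctions, set-indexed disjunctions and $\exists$. A *geometric axiom* is a sentence $\forall x\,(\varphi\Rightarrow\psi)$ with $\varphi,\psi$ geometric. (Beke says "coherent".) Toposes are Grothendieck toposes.

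Let $S$ be a finite limit theory. Its axioms have the form $\forall x\,(\varphi\Rightarrow\exists!y\,\psi)$, where $\varphi,\psi$ are finite conjunctions of equations. Each amounts to two geometric axioms, one for existence and one for uniqueness. A homomorphism of $S$-models is itself a model of a finite limit theory $S^{\to}$.

Let $W$ and $C$ be sets of geometric axioms in the language of $S^{\to}$. For a topos $\mathcal E$, write $\mathsf S(\mathcal E)$ for the category of $S$-models in $\mathcal E$. Write $\mathsf W(\mathcal E)$ and $\mathsf C(\mathcal E)$ for the classes of its maps satisfying $W$ and $C$.

For a set $K$ of maps, $\operatorname{inj}K$ is the class of maps with the right lifting property against $K$. The class $\operatorname{cof}K$ consists of the retracts of transfinite composites of pushouts of maps in $K$.

Consider the following hypotheses.

**(i)** $\mathsf S(\mathrm{Set})$ is a model category with weak equivalences $\mathsf W(\mathrm{Set})$ and cofibrations $\mathsf C(\mathrm{Set})$, and $\mathsf C(\mathrm{Set})=\operatorname{cof}I_0$ for a set $I_0$.

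**(ii)** For every topos $\mathcal E$, we have $\mathsf C(\mathcal E)=\operatorname{cof}I_{\mathcal E}$ for a set $I_{\mathcal E}$.

**(iii)** One of the following holds.

- (†) $W$ and $C$ belong to a fragment of geometric logic with enough models in $\mathrm{Set}$.
- (‡) For every complete Boolean algebra $B$, the category $\mathsf S(\mathrm{Sh}\,B)$ is a model category with weak equivalences $\mathsf W(\mathrm{Sh}\,B)$ and cofibrations $\mathsf C(\mathrm{Sh}\,B)$.

A theory has *enough models* if every geometric axiom true in all its set-based models is deducible from it. Equivalently, its classifying topos has enough points. As in Beke's paper, (†) is understood to cover the theories of finite diagrams of $S$-models in which specified arrows satisfy $W$, $C$ or both. It holds when $W$ and $C$ are finitary (Deligne), and when $S$, $W$ and $C$ are countable (Makkai–Reyes); see [MRe] and §5.

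**Theorem A** (Beke [Be, Theorem 2.8]). *Assume* (i). *Let $\mathcal E$ be a topos with enough points or, if* (iii) *holds, any topos.*

1. *$\mathsf S(\mathcal E)$ has a cofibrantly generated model structure whose weak equivalences are $\mathsf W(\mathcal E)$ and whose cofibrations form a subclass of $\mathsf C(\mathcal E)$.*
2. *If* (ii) *holds, the cofibrations can be taken to be all of $\mathsf C(\mathcal E)$.*

### Previous work

The only proof I know in this generality is Beke's. It transfers closure properties from $\mathrm{Set}$ to $\mathcal E$, and it also needs the following four ingredients.

- The class $\mathsf W(\mathcal E)$ is accessible and hence satisfies the solution set condition. This is quoted from the theory of accessible categories.
- A set of acyclic cofibrations is constructed from the solution sets by factoring pushout corner maps.
- A modified small object argument shows that this set generates the acyclic cofibrations.
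- Part (1) is treated separately, by sheafifying the projective model structure on presheaves.

The middle two items make up Smith's theorem. Later accounts of it include [Ba, §1] and [Lu, §A.2.6]; these take accessibility of the weak equivalences as an input. For toposes with enough points one can also use the left-induced structures of Makkai and Rosický [MRo, Remark 3.8], which rest on the theory of good colimits.

### What is new

The proof below dispenses with all four ingredients. It uses the fact that the *acyclic cofibrations* are defined by geometric axioms, namely $W\cup C$, and so can be shrunk to bounded size. For an arbitrary generating set $I$, there is no reason for the shrunken map to lie in $\operatorname{cof}I$. If $I$ consists of *all* bounded maps in $\mathsf C(\mathcal E)$, it lies in $I$ by definition. We can therefore take $J=I\cap\mathsf W(\mathcal E)$, and no generators have to be constructed.

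The proof of Theorem A occupies §§2–3. In §4 the same method gives a stronger form of part (1), with an explicit size bound and no cofibrant generation hypothesis.

The individual techniques have precedents. Size arguments like Lemma 1 go back, in homotopy theory, to Bousfield [Bo], Joyal [Joy] and Jardine [Ja1]; Low [Lo] develops a related Löwenheim–Skolem analogy. Lemma 2 and Step 2 follow Beke's ideas. The diagram chase in Step 3 appears in Raptis–Rosický [RR, Corollary 3.5], for a model structure already known to exist. Step 4 is the standard recognition argument (cf. [Ho, Theorem 2.1.19]). All of these are proved here.

### Textbook facts used

**(F1)** Inverse image functors preserve the interpretations of geometric formulas, and hence the validity of geometric axioms. A jointly conservative family of them reflects validity. In presheaves, geometric formulas are interpreted sectionwise [Jo, §D1.2].

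Thus, for a geometric theory $T$, the sheafification of a presheaf of $T$-models is a $T$-model. Also, $T$-models are closed under filtered colimits, because a filtered colimit functor $\mathcal E^{\mathcal K}\to\mathcal E$ is an inverse image functor. They are therefore closed under retracts: a retract of $M$ is the colimit of the sequence $M\to M\to\cdots$ given by an idempotent.

**(F2)** $\mathsf S(\mathcal E)$ is the category of sheaves of $S$-models on any site for $\mathcal E$. As the category of models of a limit sketch, it is locally presentable [AR, 1.52], so it is complete and cocomplete. Both halves of a geometric morphism preserve finite limits, so they induce an adjunction on $S$-models. In particular, inverse image functors preserve pushouts of $S$-models.

**(F3)** (Small object argument [Ho, §2.1].) Let $K$ be a set of maps in a locally presentable category. Every map factors as a map in $\operatorname{cof}K$ followed by one in $\operatorname{inj}K$. Moreover, $\operatorname{cof}K$ is the class of maps with the left lifting property against $\operatorname{inj}K$.

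**(F4)** Every topos has a conservative inverse image functor to some $\mathrm{Sh}\,B$, with $B$ a complete Boolean algebra (Barr [MM, §IX.9]). Every model of a geometric theory, in any topos, is an inverse image of the generic model in the classifying topos [Jo, §D3.1]. We need (F4) only to make use of hypothesis (iii).

## 2. Two lemmas

Write $\mathcal E=\mathrm{Sh}(\mathcal D)$ for a small site $\mathcal D$, with sheafification functor $a$. Let $\kappa_0$ be the least infinite cardinal bounding the number of arrows of $\mathcal D$ and the numbers of sorts, symbols and axioms of $S$, $W$ and $C$. Fix a cardinal $\kappa\ge\kappa_0$.

Call a sheaf *bounded* if it is generated by at most $\kappa$ sections, meaning that no proper subsheaf contains them all. Equivalently, it is a quotient of a coproduct of at most $\kappa$ sheafified representables. A structure in $\mathcal E$, such as a map of $S$-models, is *bounded* if its underlying sheaves are.

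The bounded structures for a given language form a set up to isomorphism. Any set of structures becomes bounded when $\kappa$ is large enough.

**Lemma 1** (Löwenheim–Skolem). *Let $T$ be a geometric theory with at most $\kappa$ sorts, symbols and axioms, and let $M$ be a $T$-model in $\mathcal E$. Any set $G$ of at most $\kappa$ sections of $M$ lies in a bounded $T$-submodel of $M$. Consequently, every homomorphism from a bounded structure to $M$ factors through a bounded $T$-model.*

*Proof.* Let $P$ be a presheaf of structures. By (F1), $aP$ satisfies $\forall x\,(\varphi\Rightarrow\psi)$ exactly when $a$ inverts the inclusion of subpresheaves defined by $\varphi\wedge\psi$ and $\varphi$. This says:

$$
\text{if } P(U)\models\varphi(x),\text{ then the sieve }\{u\colon V\to U \mid P(V)\models\psi(u^*x)\}\text{ covers }U. \tag{$*$}
$$

In particular, $(*)$ holds for $M$ and every axiom of $T$.

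When a geometric formula holds of a tuple in a set-based structure, it has a finite set of *witnesses*: it holds in every substructure containing the tuple and those witnesses. This follows by induction on the formula, choosing a true disjunct for each $\bigvee$ and an element for each $\exists$. Choose witnesses for every true instance $M(V)\models\psi(y)$, where $\psi$ is the conclusion of an axiom of $T$.

Now close $G$ under restriction maps, under the operations (including constants), and under adding the chosen witnesses for its tuples. This takes $\omega$ rounds, each adding at most $\kappa$ sections. The result is a presheaf of substructures $P\subseteq M$ with at most $\kappa$ sections.

If $P(U)\models\varphi(x)$, then $M(U)\models\varphi(x)$. The sieve in $(*)$ is the same for $P$ as for $M$, because $P$ contains the witnesses. So $P$ satisfies $(*)$, and $aP\subseteq M$ is the required submodel.

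For the last assertion, take $G$ to be the image of a generating set of sections. ∎

**Lemma 2.** *Suppose that $\mathsf W(\mathrm{Set})$ and $\mathsf C(\mathrm{Set})$ are the weak equivalences and cofibrations of a model structure. Suppose also that $\mathcal E$ has enough points or* (iii) *holds. Then $\mathsf W(\mathcal E)$ has the two-out-of-three property and is closed under retracts. The classes $\mathsf C(\mathcal E)$ and $\mathsf C(\mathcal E)\cap\mathsf W(\mathcal E)$ contain the isomorphisms and are closed under pushouts, transfinite composites and retracts.*

*Proof.* First consider two-out-of-three, closure under binary composites, and closure under pushouts. Each assertion has the following form. Given a composable pair or a span in which specified arrows satisfy $W$, $C$ or both, a certain arrow also satisfies $W$ or $C$. That arrow is one of the given arrows, their composite, or a pushout.

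By (F1) and (F2), the hypothesis and conclusion are preserved by inverse image functors and reflected by jointly conservative families of them. The assertions hold in $\mathrm{Set}$, and hence in every topos with enough points.

Under (‡) they hold in every $\mathrm{Sh}\,B$, and hence in $\mathcal E$ by Barr's theorem. Under (†), the generic diagram satisfying the hypothesis lives in a topos with enough points, so it satisfies the conclusion. Every diagram in $\mathcal E$ satisfying the hypothesis is an inverse image of the generic one, so it satisfies the conclusion too.

The rest follows from (F1). Isomorphisms satisfy $W$ and $C$ sectionwise, and geometric axioms pass to retracts. For a transfinite composite, use induction: at a limit ordinal $\beta$, the arrow $X_0\to X_\beta$ is the filtered colimit of the arrows $X_0\to X_\alpha$ with $\alpha<\beta$. ∎

## 3. Proof of Theorem A

Abbreviate $\mathsf W=\mathsf W(\mathcal E)$ and $\mathsf C=\mathsf C(\mathcal E)$. For $U\in\mathcal D$, evaluation at $U$ is a functor $\mathsf S(\mathcal E)\to\mathsf S(\mathrm{Set})$ with left adjoint

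$$F_UA=a\Bigl(V\mapsto\coprod_{\mathcal D(V,U)}A\Bigr).$$

Coproducts of cofibrations in $\mathsf S(\mathrm{Set})$ are cofibrations. So $F_U$ sends cofibrations into $\mathsf C$, by (F1).

Choose $\kappa\ge\kappa_0$ so that the maps $F_U(i)$, for $U\in\mathcal D$ and $i\in I_0$, are bounded. For part (2), require also that the maps in $I_{\mathcal E}$ are bounded. Taking one map from each isomorphism class, put

$$I=\{\text{bounded maps in }\mathsf C\},\qquad J=I\cap\mathsf W.$$

We regard a commutative square as a morphism $f\to g$ between its vertical arrows.

**Step 1.** *We have $\operatorname{cof}I\subseteq\mathsf C$ and $\operatorname{cof}J\subseteq\operatorname{cof}I\cap\mathsf W$.*

This follows from Lemma 2.

**Step 2.** *We have $\operatorname{inj}I\subseteq\mathsf W$.*

A map $p\in\operatorname{inj}I$ lifts against every $F_U(i)$. By adjunction, each $p(U)$ lies in $\operatorname{inj}I_0$, which is contained in $\mathsf W(\mathrm{Set})$. So $p\in\mathsf W$ by (F1).

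**Step 3.** *Every square $i\to w$ with $i\in I$ and $w\in\mathsf W$ factors through a member of $J$.*

Let the square be $(u,v)$, so that $wu=vi$. Factor $w=qc$ with $c\in\operatorname{cof}I$ and $q\in\operatorname{inj}I$. By Steps 1 and 2 and two-out-of-three, $c\in\mathsf C\cap\mathsf W$.

Lifting $i$ against $q$ gives $\ell$ with $\ell i=cu$ and $q\ell=v$. Thus the square factors as

$$i\xrightarrow{\ (u,\ell)\ }c\xrightarrow{\ (1,q)\ }w.$$

Here $i$ is bounded and $c$ is a model of $S^{\to}\cup C\cup W$. By Lemma 1, the map $i\to c$ factors through a bounded model of this theory, that is, through a member of $J$.

**Step 4.** *The classes $\mathsf W$, $\operatorname{cof}I$ and $\operatorname{inj}J$ are the weak equivalences, cofibrations and fibrations of a model structure.*

Steps 1 and 2 give $\operatorname{inj}I\subseteq\operatorname{inj}J\cap\mathsf W$. Conversely, let $p\in\operatorname{inj}J\cap\mathsf W$. By Step 3, a square $i\to p$ with $i\in I$ factors as $i\to j\to p$ with $j\in J$. A lift in the second square gives a lift in the composite square. Hence

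$$\operatorname{inj}I=\operatorname{inj}J\cap\mathsf W.$$

Next let $f\in\operatorname{cof}I\cap\mathsf W$. Factor $f=pj$ with $j\in\operatorname{cof}J$ and $p\in\operatorname{inj}J$. By Step 1 and two-out-of-three, $p\in\mathsf W$, so $p\in\operatorname{inj}I$. Lifting $f$ against $p$ exhibits $f$ as a retract of $j$. Together with Step 1, this gives

$$\operatorname{cof}J=\operatorname{cof}I\cap\mathsf W.$$

These two equalities and (F3) give the lifting and factorization axioms. Cofibrations and fibrations are closed under retracts, being characterized by lifting properties. The remaining axioms are (F2) and Lemma 2.

The model structure is cofibrantly generated by $I$ and $J$, and its cofibrations lie in $\mathsf C$. This proves (1).

In case (2), we have $I_{\mathcal E}\subseteq I$ up to isomorphism. Therefore

$$\mathsf C=\operatorname{cof}I_{\mathcal E}\subseteq\operatorname{cof}I\subseteq\mathsf C,$$

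and the cofibrations are exactly $\mathsf C$. This completes the proof of Theorem A. ∎

## 4. Two supplements

### Cofibrant generation need not be assumed

**Theorem B.** *Assume only the hypotheses of Lemma 2. For every $\kappa\ge\kappa_0$, the category $\mathsf S(\mathcal E)$ has a model structure with weak equivalences $\mathsf W$, generating cofibrations the bounded maps in $\mathsf C$, and generating acyclic cofibrations the bounded maps in $\mathsf C\cap\mathsf W$. Its cofibrations lie in $\mathsf C$.*

*Proof.* Let $I_0$ now be a set of representatives of the cofibrations in $\mathsf S(\mathrm{Set})$ between models with at most $\kappa$ elements. The proof in §3 applies unchanged once we check two things.

*The maps $F_U(i)$, for $i\in I_0$, are bounded.* Let $A$ have at most $\kappa$ elements. By Lemma 1, the image of the unit $A\to(F_UA)(U)$ lies in a bounded $S$-submodel $N\subseteq F_UA$. By adjunction this inclusion has a section, so $N=F_UA$.

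*We have $\operatorname{inj}I_0\subseteq\mathsf W(\mathrm{Set})$.* Let $p\colon X\to Y$ lie in $\operatorname{inj}I_0$. Take an axiom $\forall x\,(\varphi\Rightarrow\psi)$ of $W$ and a tuple $x$ with $p\models\varphi(x)$. Factor $p$ as a cofibration $c\colon X\to Z$ followed by a weak equivalence $q\colon Z\to Y$.

Apply Lemma 1, in $\mathrm{Set}$, to the theory of such composable pairs. It gives a subdiagram

$$X'\xrightarrow{\ c'\ }Z'\xrightarrow{\ q'\ }Y'$$

with $c'\in I_0$ and $q'\in\mathsf W(\mathrm{Set})$, containing $x$ and witnesses for $\varphi(x)$. Lifting $c'$ against $p$ gives a map $r\colon Z'\to X$ such that the inclusion of arrows $q'c'\to p$ factors as

$$q'c'\xrightarrow{\ (c',1)\ }q'\xrightarrow{\ (r,\,\mathrm{incl})\ }p.$$

Homomorphisms preserve geometric formulas. So the image of $x$ in $q'$ satisfies $\varphi$. It then satisfies $\psi$, since $q'\models W$. Mapping on to $p$ gives $p\models\psi(x)$. ∎

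The hypothesis of Theorem B is strictly weaker than (i). For example, take posets, encoded with a second sort for the order relation. Let all maps be weak equivalences, and let the cofibrations be the order embeddings. Both classes are geometrically defined, and by [AHRT] they give a model structure whose cofibrations are not generated by a set.

### Smaller classes of cofibrations

The method also recovers the particular model structure that Beke constructs for part (1). Compare Jardine's intermediate model structures [Ja2].

**Corollary.** *Under the hypotheses of Lemma 2, let $K\subseteq\mathsf C$ be a set with $\operatorname{inj}K\subseteq\mathsf W$. Then $\operatorname{cof}K$ and $\mathsf W$ are the cofibrations and weak equivalences of a cofibrantly generated model structure.*

*Proof.* Take $\kappa$ so large that $K\subseteq I$. Factor each $j\in J$ as $qj'$, with $j'\in\operatorname{cof}K$ and $q\in\operatorname{inj}K$, and let $J'$ be the set of these $j'$. Then $J'\subseteq\operatorname{cof}K\cap\mathsf W$, so Step 1 holds for $(K,J')$. Step 2 holds by hypothesis.

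A square from a map in $K$ to a map in $\mathsf W$ factors through some $j\in J$. By lifting against $q$, it factors through $j'$. So Step 3 holds for $(K,J')$, and Step 4 applies. ∎

Beke's choice, the class generated by the sheafified projective cofibrations, is the case $K=\{F_U(i)\mid U\in\mathcal D,\ i\in I_0\}$ with $I_0$ as in (i).

## 5. A note on hypothesis (†)

In the countable case of (†), the fragment must be understood to contain $S$ as well as $W$ and $C$. Beke's proof needs this too, and the theorem fails without it.

To see this, let $S$ have one sort, constants $d_n$ ($n<\omega$) and $c_\alpha$ ($\alpha<\omega_1$), and axioms $\forall x,y\,(c_\alpha=c_\beta\Rightarrow x=y)$ for $\alpha\ne\beta$. Let $C$ be empty. Let $W$ consist of the universal closures of

$$\top\Rightarrow\bigvee_n(x=d_n)\ \vee\ \exists x'\,(fx'=y),\qquad fx'=fx''\Rightarrow\bigvee_n(x=d_n)\ \vee\ x'=x''.$$

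In $\mathrm{Set}$ these say that $f$ is bijective or the $d_n$ exhaust its domain. In the latter case two of the $c_\alpha$ coincide, so the domain and codomain are singletons. Thus $\mathsf W(\mathrm{Set})$ is the class of isomorphisms. Hypothesis (i) holds, because the class of all maps in a locally presentable category is generated by a set [RR, Lemma 3.1].

Now work in sheaves on a complete Boolean algebra collapsing $\omega_1$. The constant sheaf $X$ on $\omega_1$ is an $S$-model, with $c_\alpha=\alpha$ and the $d_n$ given by the generic enumeration. In a retraction $X\to X\sqcup1\to X$, the first map and the composite satisfy $W$, but the second map does not. So two-out-of-three fails.
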